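# Non-uniqueness for the complex Monge–Ampère equation with a pole at the boundary

Claude

*Autonomous unpublished manuscript*

**Abstract.** We answer in the negative the question of Bracci, Patrizio and Trapani on the uniqueness of the pluricomplex Poisson kernel, at every boundary point of every smoothly bounded strongly pseudoconvex domain in $\mathbb C^n$, $n\ge2$. We then show that a restricted $K$-limit and a sharp growth bound restore uniqueness.

*2020 Mathematics Subject Classification:* Primary 32W20; Secondary 32U35, 32A40, 32T15.

## 0. Introduction

In the unit disk $\Delta\subset\mathbb C$, a harmonic function of constant sign has only one way of being singular at a single boundary point. This follows from the Herglotz representation formula:

**Theorem 0.1:** *Let $p\in\partial\Delta$, and let $u\le0$ be a harmonic function on $\Delta$ tending to $0$ at every point of $\partial\Delta\setminus\{p\}$. Then $u(\zeta)=-c\,(1-|\zeta|^2)/|p-\zeta|^2$ for some $c\ge0$.*

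In several variables the biholomorphically invariant substitute for the Laplace equation is the homogeneous complex Monge–Ampère equation. For an interior pole $a$ the theory is due to Lempert [L] and Demailly [D]. On a bounded hyperconvex domain there is exactly one solution with zero boundary values that differs from $\log\|Z-a\|$ by a bounded function, namely the pluricomplex Green function.

To describe the boundary analogue, let $D\subset\mathbb C^n$, $n\ge2$, be a bounded strongly pseudoconvex domain with $C^\infty$ boundary. Fix $p\in\partial D$, and let $\nu$ be the outer unit normal at $p$. We denote by $\mathcal S(D,p)$ the set of locally bounded plurisubharmonic functions $u\le0$ on $D$ such that
$$
(dd^cu)^n=0\ \text{ in }D,\qquad \lim_{Z\to q}u(Z)=0\ \text{ for all }q\in\partial D\setminus\{p\}. \tag{0.1}
$$
We say that $u$ has a *simple pole* at $p$ if
$$
-u(Z)\asymp\|Z-p\|^{-1}\quad\text{as $Z\to p$ in any non-tangential cone.} \tag{0.2}
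$$
A distinguished solution was constructed in strongly convex domains by Bracci and Patrizio. It was characterized as an envelope by Bracci, Patrizio and Trapani, and extended to the present setting by Bracci, Saracco and Trapani:

**Theorem 0.2:** ([BP], [BPT], [BST]) *Consider the negative plurisubharmonic functions $v$ on $D$ such that*
$$
\limsup_{t\to1^-}\,(1-t)\,v(\sigma(t))\le-2\operatorname{Re}\frac1{\langle\sigma'(1),\nu\rangle} \tag{0.3}
$$
*for every smooth curve $\sigma$ in $D$ ending at $\sigma(1)=p$ transversally to $\partial D$. Among them there is a greatest one, $\Omega$. It belongs to $\mathcal S(D,p)$ and has a simple pole at $p$. If $D$ is strongly convex, then $\Omega$ is smooth on $\overline D\setminus\{p\}$, and $d\Omega$ and $(dd^c\Omega)^{n-1}$ vanish nowhere in $D$.*

The function $\Omega$ is the *pluricomplex Poisson kernel*. In the unit ball $B^n$ it is
$$
\Omega(Z)=-\frac{1-\|Z\|^2}{|1-\langle Z,p\rangle|^2}.
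$$
In strongly convex domains its sublevel sets are the horospheres, and it is used to state Julia's lemma for infinitesimal generators [BCD]. See [HW] and [ABF] for other classes of domains.

It is natural to ask whether the equation determines $\Omega$. The basic result in this direction requires control along every approach to $p$:

**Theorem 0.3:** ([BPT, Theorem 7.1]) *Let $D$ be strongly convex and $u\in\mathcal S(D,p)$. If $u/\Omega$ has unrestricted limit $1$ at $p$, then $u=\Omega$.*

Bracci, Patrizio and Trapani asked [BPT, Question 7.6] whether the full analogue of Theorem 0.1 holds, that is, whether every solution of (0.1) is a multiple of $\Omega$. The question also arises for solutions with a simple pole; see [HW] and [BST]. As far as we know, both forms have remained open, even in the ball.

Our first main theorem answers both in the negative. Uniqueness fails even if the singularity is prescribed in every cone up to a bounded error.

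**Theorem 0.4:** *Let $n\ge2$ and $\varepsilon>0$.*

(i) *There are uncountably many pairwise non-proportional $u\in\mathcal S(B^n,p)$ with $(1+\varepsilon)\Omega\le u\le\Omega$ that are real-analytic on $\overline{B^n}\setminus\{p\}$, and for which $du$ and $(dd^cu)^{n-1}$ vanish nowhere.*

(ii) *For every $D$ and $p$ as above there are uncountably many pairwise non-proportional $u\in\mathcal S(D,p)$ with $(1+\varepsilon)\Omega\le u\le\Omega$ that are continuous on $\overline D\setminus\{p\}$, and for which $u-\Omega$ is bounded in every non-tangential cone at $p$.*

Cones are therefore too small to detect the singularity. The right approach regions turn out to be those of the Lindelöf principle of Čirka [Č] and Rudin [R]. Put
$$
\ell(Z)=\langle p-Z,\nu\rangle,\qquad d_p(Z)=|\ell(Z)|+\|Z-p\|^2 .
$$
A sequence $Z_j\to p$ in $D$ is *special restricted* if
$$
\|Z_j-p\|^2=o(|\ell(Z_j)|)\qquad\text{and}\qquad|\ell(Z_j)|=O(\operatorname{Re}\ell(Z_j)).
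$$
Every non-tangential sequence has these properties. A function has *restricted $K$-limit* $c$ at $p$ if it tends to $c$ along all special restricted sequences. Our second main theorem is the following.

**Theorem 0.5:** *Let $u\in\mathcal S(D,p)$ satisfy*
$$
u=O(1/d_p)\quad\text{near }p. \tag{0.4}
$$
*Let $c_*$ be the infimum of the cluster values of $u/\Omega$ along non-tangential sequences, and $c^*$ the supremum of its cluster values along special restricted sequences. Then*
$$
\inf_D\frac u\Omega=c_*\qquad\text{and}\qquad\sup_D\frac u\Omega=c^*.
$$
*In particular, if $u/\Omega$ has restricted $K$-limit $c$ at $p$, then $u=c\,\Omega$.*

**Remark 0.6:** Condition (0.4) holds whenever $u/\Omega$ is bounded near $p$, so Theorem 0.5 contains Theorem 0.3. By Theorem 0.4.(ii), the restricted $K$-limit cannot be replaced by a non-tangential limit. By Example 1.6, the bound (0.4) cannot be replaced by $O(d_p^{-\lambda})$ for any $\lambda>1$.

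Part of our construction resembles a device of Abate and Raissy [AR]. To estimate the tangential components of an infinitesimal generator in $B^n$, they evaluate Julia's inequality on the curves
$$
t\mapsto te_1+(1-t)^{1-\gamma}b,\qquad b\perp e_1, \tag{0.5}
$$
and then vary the free parameter $b$. These curves are special when $\gamma<1/2$, and the displacement then changes $\Omega$ only by a term of lower order.

We make a similar displacement holomorphically on a whole neighbourhood of $p$ in $D$, and we show that the Monge–Ampère equation can absorb the resulting error. An extra singularity can thus be moved onto a curve that leaves every cone. Optimizing a free tangential parameter is also the first step in the proof of Theorem 0.5. The borderline curves, with $\gamma=1/2$, carry the solutions of Example 1.6.

**Remark 0.7:** Two other ingredients are classical. One is the Perron–Bremermann method, applied to boundary poles in [BST]. The other is the construction of solutions from convex functions of logarithmic coordinates, familiar for interior singularities (see, e.g., [LR]). We do not claim that the solutions in Theorem 0.4.(ii) are smooth, and we do not classify $\mathcal S(D,p)$.

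## 1. Proofs

A locally bounded plurisubharmonic function with $(dd^cu)^n=0$ will be called *maximal*. We use the following standard facts ([BT1], [BT2], [K]; for (C) see also [Wa], [Wi]).

(A) A locally bounded plurisubharmonic function $u$ on a bounded open set is maximal if and only if it has the following comparison property. Whenever $G$ is an open subset and $v$ is plurisubharmonic on $G$, with $\limsup(v-u)\le0$ at each point of $\partial G$, we have $v\le u$ on $G$.

(B) Maximality is preserved by local biholomorphisms, by adding pluriharmonic functions, and by locally uniform limits. It also passes to the upper regularization of a locally bounded increasing limit.

(C) If $h$ is continuous on $\overline D$, its greatest plurisubharmonic minorant is continuous on $\overline D$ and equals $h$ on $\partial D$.

We first send $p$ to infinity. The Chern–Moser normalization [CM], truncated at weight four, gives local holomorphic coordinates $(s,\eta)\in\mathbb C\times\mathbb C^{n-1}$ centered at $p$, with $s=\ell/2+O(\|Z-p\|^2)$, in which $D$ is defined by
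$$
\operatorname{Re}s-\|\eta\|^2+O(|s|^2+\|\eta\|^4)>0 .
$$
Near $p$ in $\overline D$ we have $\|\eta\|^2\le2|s|$, and hence $|s|\asymp d_p$. For a large constant $c_0$ put
$$
z=\frac1s+c_0,\qquad w=\frac\eta s,\qquad x=\operatorname{Re}z,\qquad\rho=x-\|w\|^2=\frac{\operatorname{Re}s-\|\eta\|^2}{|s|^2}+c_0 .
$$

For $R$ large, let $E_R$ be the neighbourhood of $p$ in $D$ given by $|z|>R$, and let $D_R=D\setminus\overline{E_R}$. Fix a large $R_0>1$, and write $E=E_{R_0}$ and $E'=\overline E\setminus\{p\}$. We identify points of $E'$ with their coordinates $(z,w)$. There is then $C_0\ge R_0$ such that
$$
\rho>0\ \text{ on }E',\qquad\rho\le C_0\ \text{ on }E'\cap\partial D,\qquad\{\rho>C_0\}\subset E. \tag{1.1}
$$
In particular, on $E'$ we have $\|w\|^2<x$, and $\operatorname{Re}z^\theta\asymp|z|^\theta$ for $0\le\theta<1$.

A sequence tending to $p$ is non-tangential if and only if $|z|=O(x)$ and $w=O(1)$. It is special restricted if and only if $|z|=O(x)$ and $\|w\|^2=o(|z|)$. Condition (0.4) reads $u=O(|z|)$.

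**Lemma 1.1:** *Let $m$ be continuous and bounded above on $E'$, and plurisubharmonic on $E$.*

(i) *There is a plurisubharmonic function $V\le0$ on $D$, continuous on $\overline D\setminus\{p\}$, with $V=m+O(1)$ on $E'$.*

(ii) *For each $R>R_0$ there is a plurisubharmonic function $V_R$, continuous on $\overline D$, with $V\le V_R\le0$. It equals $V$ on $\{|z|=2R\}$, is maximal on $D_R$, and vanishes on $\partial D\cap\overline{D_R}$.*

*Proof:* (i) Choose $\delta>0$ so that the points of $D$ with $\|Z-p\|<4\delta$ lie in $E$. Let $\chi$ be smooth, equal to $1$ for $\|Z-p\|\le\delta$ and to $0$ for $\|Z-p\|\ge2\delta$. Let $N$ bound $|m|$ on $\{\delta/2\le\|Z-p\|\le3\delta\}$, and set
$$
V_0=\begin{cases}m+N&\text{if }\|Z-p\|<\delta,\\ \max\{m+N(2\chi-1),\,0\}&\text{if }\delta/2<\|Z-p\|<3\delta,\\ 0&\text{if }\|Z-p\|>2\delta.\end{cases}
$$
The definitions agree on the overlaps. For $K$ large, $V_0+K\|Z\|^2$ is plurisubharmonic and bounded above. Subtracting a constant gives $V$.

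(ii) Let $\beta\colon\mathbb R\to[0,1]$ be continuous and supported in $[1,3]$, with $\beta(2)=1$. The function $h=\beta(|z|/R)\,V$, extended by zero, is continuous on $\overline D$ and satisfies $V\le h\le0$. Let $V_R$ be its greatest plurisubharmonic minorant. By (C), only maximality needs checking.

Suppose $v$ is plurisubharmonic on an open set $G\subset D_R$ and $\limsup(v-V_R)\le0$ on $\partial G$. Then $v\le0=h$ on $G$. Replacing $V_R$ by $\max\{v,V_R\}$ on $G$ gives a plurisubharmonic minorant of $h$. Hence $v\le V_R$. $\square$

The next lemma says that errors of order $|z|^\theta$, $\theta<1$, do not affect the comparison property.

**Lemma 1.2:** *Let $G\subset D$ be open, $u$ maximal on $G$, and $v$ plurisubharmonic on $G$. Assume that $\limsup(v-u)\le0$ at each point of $\partial G\setminus\{p\}$, and that $v-u\le C|z|^\theta$ near $p$ for some $0\le\theta<1$. Then $v\le u$.*

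*Proof:* Take $\theta<\theta'<1$. By Lemma 1.1.(i) there is a plurisubharmonic function $\Psi\le0$ on $D$, continuous on $\overline D\setminus\{p\}$, such that
$$
\Psi=-\operatorname{Re}z^{\theta'}+O(1)\quad\text{on }E'. \tag{1.2}
$$
For each $\delta>0$ we have $v+\delta\Psi-u\to-\infty$ at $p$. So $v+\delta\Psi\le u$ by (A), and we let $\delta\to0$. $\square$

We can now turn approximate solutions near $p$ into exact solutions on $D$.

**Proposition 1.3:** *Let $m\le0$ be continuous on $E'$ and maximal on $E$. Assume that $m\ge-C|z|^\theta$ on $E'\cap\partial D$ for some $0\le\theta<1$. Then there is $u\in\mathcal S(D,p)$, continuous on $\overline D\setminus\{p\}$, with $u=m+O(|z|^\theta)$ on $E$.*

*Proof:* Take $V$ and $V_R$ from Lemma 1.1. For $A$ large, the maximal function $m+A\operatorname{Re}z^\theta$ is nonnegative on $\partial E\setminus\{p\}$ and is at least $V$ on $E$. It therefore dominates $V_R$ on the boundary of $E\cap D_{2R}$, and by (A) also inside. Since $V_R\ge V$, we get
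$$
|V_R-m|\le C_1|z|^\theta\quad\text{on }E\cap D_{2R}, \tag{1.3}
$$
with $C_1$ independent of $R$.

Let $R'>R$. Both $V_R$ and $V_{R'}$ are maximal on $D_R$ and vanish on $\partial D\cap\overline{D_R}$. By (1.3) they differ by at most $2C_1R^\theta$ on $\{|z|=R\}$. With $\Psi$ as in (1.2), two applications of (A) give, for large $R$,
$$
|V_R-V_{R'}|\le C_2R^{\theta-\theta'}|\Psi|\quad\text{on }D_R .
$$
Thus $V_R$ converges uniformly on compact subsets of $\overline D\setminus\{p\}$. The limit has the required properties by (B) and (1.3). $\square$

The following lemma is a form of the Phragmén–Lindelöf theorem of [BPT] and [BST]. We prove it because we need the error term.

**Lemma 1.4:** *The kernel $\Omega$ is continuous on $\overline D\setminus\{p\}$, and*
$$
\Omega=-\rho+O(1)\quad\text{on }E. \tag{1.4}
$$
*Moreover, let $c\ge0$, and let $v\le0$ be plurisubharmonic on $D$ with*
$$
\limsup_{t\to+\infty}\frac{v(te^{i\phi},w)}{t\cos\phi}\le-c\qquad\text{for all }w\in\mathbb C^{n-1},\ |\phi|<\pi/2. \tag{1.5}
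$$
*Then $v\le c\,\Omega$.*

*Proof:* Proposition 1.3, with $m=-\rho$ and $\theta=0$, gives a continuous $\Omega_0\in\mathcal S(D,p)$ with $\Omega_0=-\rho+O(1)$.

Let $v$ satisfy (1.5), and fix $w$. On the half-plane $\{z:\rho>C_0\}$ put
$$
g=\max\{v+c(\rho-C_0),\,0\},
$$
and extend $g$ by zero to $\{x>0\}$. Then $g$ is subharmonic, $0\le g\le cx$, and $g(te^{i\phi})/t\to0$ for each $\phi$. The Poisson integral of a half-disk gives, for $t>2|z|$,
$$
g(z)\le\frac{Cx}{t}\int_{-\pi/2}^{\pi/2}g(te^{i\phi})\,d\phi .
$$
So $g=0$ by dominated convergence. Hence $v\le-c(\rho-C_0)$ on all of $E$, the inequality being trivial where $\rho\le C_0$. Lemma 1.2 yields $v\le c\,\Omega_0$.

It remains to identify $\Omega_0$. Along a curve $\sigma$ as in Theorem 0.2, $w$ stays bounded and $(1-t)z\to2/\langle\sigma'(1),\nu\rangle$. Thus $\Omega_0$ satisfies (0.3). Conversely, in the coordinates $(s,\eta)$ the rays in (1.5) are smooth curves reaching $p$ transversally. So (0.3) implies (1.5) with $c=1$, and therefore $\Omega_0=\Omega$. $\square$

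We next construct the model solutions on the Siegel domain $\mathbb H=\{\rho>0\}\subset\mathbb C^n$. Write $r=\|w\|^2$. Let $k\colon[0,\infty)\to[0,\infty)$ be smooth, nonincreasing and integrable, with $k(0)>0$, and set
$$
\alpha(t)=\exp\int_t^\infty\frac{k(a)}{1+a\,k(a)}\,da .
$$
The function $\alpha$ is nonincreasing, $\alpha(0)>1$, and $\alpha(t)\to1$ as $t\to\infty$. It satisfies
$$
(t\alpha)'=\frac{\alpha}{1+tk}>0,\qquad\alpha'=-k\,(t\alpha)' . \tag{1.6}
$$
Define
$$
L_0=-\alpha(0)\,x,\qquad L_t=\alpha(t)\Bigl(t+t\log\frac rt-x\Bigr)\ \ (t>0),\qquad m_k=\sup_{t\ge0}L_t .
$$

**Proposition 1.5:** *The function $m_k$ is smooth on $\overline{\mathbb H}$, and real-analytic there if $k$ is real-analytic. It is plurisubharmonic, its Levi form has rank exactly $n-1$, and $dm_k\ne0$. Furthermore,*
$$
-\alpha(r)\,\rho\le m_k\le-\rho,\qquad m_k(z,0)=-\alpha(0)\,x. \tag{1.7}
$$

*Proof:* We have $t+t\log(r/t)\le r$, with equality at $t=r$. Also $L_t=-\infty$ when $r=0<t$. This proves (1.7).

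Put $F(t,x)=t\,e^{-k(t)(x-t)}$. For $r,t>0$, formula (1.6) gives
$$
\frac{\partial L_t}{\partial t}=(t\alpha)'\,\log\frac r{F(t,x)} .
$$
If $t>x$ then $F\ge t>r$. On $[0,x]$ the function $F$ increases from $0$ to $x$, because
$$
\frac{\partial F}{\partial t}=e^{-k(t)(x-t)}\bigl(1+tk(t)-tk'(t)(x-t)\bigr)>0 .
$$
So the supremum is attained at the unique $\tau=\tau(x,r)\in[0,x]$ with $F(\tau,x)=r$. This also holds for $r=0$, where $\tau=0$. Substituting, we find
$$
m_k=-\alpha(\tau)\bigl(1+\tau k(\tau)\bigr)(x-\tau). \tag{1.8}
$$
The regularity now follows from the implicit function theorem. Being a continuous supremum of plurisubharmonic functions, $m_k$ is plurisubharmonic.

Each point of $\mathbb H$ lies on one of the nonsingular curves
$$
\zeta\mapsto\bigl(\zeta+\|b\|^2,\ b\,e^{-k(\|b\|^2)\zeta/2}\bigr),\qquad\operatorname{Re}\zeta>0,\quad b\in\mathbb C^{n-1}.
$$
On such a curve $\tau=\|b\|^2$, so by (1.8) the function $m_k$ is a constant multiple of $\operatorname{Re}\zeta$. Hence the Levi form has rank at most $n-1$.

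Since $\tau$ is a critical point of $t\mapsto L_t$, we have
$$
\partial_xm_k=-\alpha(\tau)\ne0,\qquad r\,\partial_rm_k=\tau\alpha(\tau)
$$
for $r>0$, and by continuity for $r=0$. Therefore $\partial_r(r\,\partial_rm_k)=(t\alpha)'(\tau)\,\partial_r\tau>0$, and consequently $\partial_rm_k>0$. Every eigenvalue of the Levi form in the variables $w$ is one of these two numbers. So the rank is $n-1$. $\square$

*Proof of Theorem 0.4.* (i) We may take $p=e_1$. The Cayley transform
$$
z=\frac{1+Z_1}{1-Z_1},\qquad w=\frac{(Z_2,\dots,Z_n)}{1-Z_1}
$$
identifies $\overline{B^n}\setminus\{p\}$ with $\overline{\mathbb H}$, and $\Omega$ with $-\rho$. Apply Proposition 1.5 with $k(t)=\kappa e^{-t}$, where $0<\kappa\le\log(1+\varepsilon)$.

By (1.7), the quotient $m_k/\Omega$ has infimum $1$ and supremum $\alpha(0)\le1+\varepsilon$. Since $\alpha(0)$ is strictly increasing in $\kappa$, no two of these solutions are proportional.

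(ii) Choose $k$ vanishing on $[1/2,\infty)$ and so small that $\alpha(0)\le1+\varepsilon$. Then $m_k=-\rho$ for $r\ge1/2$, while for $r<1/2$ we have $m_k\ge L_{1/2}=\frac12+\frac12\log(2r)-x$. In both cases
$$
m_k\ge-\rho+\frac12\log\frac r{1+r}. \tag{1.9}
$$

We now perform a displacement similar to (0.5). Let $\Gamma$ be a holomorphic map from $\{x>0\}$ to $\mathbb C^{n-1}$ with $\|\Gamma(z)\|\le C|z|^\gamma$ for $|z|\ge1$, where $0<\gamma<1/2$. The curves (0.5) correspond, to leading order, to multiples of $z^\gamma b$. Put $\theta=\gamma+1/2<1$ and
$$
T(z,w)=\bigl(z+Az^\theta,\ w-\Gamma(z)\bigr),\qquad A>0.
$$
The Jacobian $1+A\theta z^{\theta-1}$ has positive real part, so $T$ is a local biholomorphism. Moreover
$$
\rho\circ T=\rho+A\operatorname{Re}z^\theta+2\operatorname{Re}\langle w,\Gamma\rangle-\|\Gamma\|^2 .
$$
Since $\|w\|\le|z|^{1/2}$, for $A$ large we obtain
$$
\rho\le\rho\circ T\le\rho+C'|z|^\theta\quad\text{on }E'. \tag{1.10}
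$$
By (1.1), (1.7) and (1.10), Proposition 1.3 applies to $m_k\circ T$. It gives $u\in\mathcal S(D,p)$, continuous on $\overline D\setminus\{p\}$, with
$$
u=m_k\circ T+O(|z|^\theta). \tag{1.11}
$$

By (1.4) and (1.7), both $u-\Omega$ and $\alpha(0)\Omega-u$ are bounded above near $p$ by a multiple of $|z|^\theta$. Lemma 1.2 therefore gives
$$
(1+\varepsilon)\Omega\le\alpha(0)\Omega\le u\le\Omega\quad\text{on }D.
$$
For large real $t$ the point $(t,\Gamma(t))$ lies in $E$, and the second formula in (1.7) shows that
$$
\lim_{t\to+\infty}\frac u\Omega\bigl(t,\Gamma(t)\bigr)=\alpha(0)>1. \tag{1.12}
$$

Now take $\Gamma(z)=b\log z$ with $b\in\mathbb C^{n-1}\setminus\{0\}$, and call the resulting solution $u_b$. Set $y=w-b\log z$ and
$$
W=-\rho+\frac12\log\frac{\|y\|^2}{1+\|y\|^2}+2\|b\|^2(\arg z)^2-B .
$$
The Levi form of $\frac12\log(1+\|y\|^2)$ is at most
$$
\tfrac12\|dy\|^2\le\|dw\|^2+\|b\|^2\frac{|dz|^2}{|z|^2}.
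$$
The right-hand side is the Levi form of $-\rho+2\|b\|^2(\arg z)^2$. Hence $W$ is plurisubharmonic on $E$.

For $B$ large we have $W\le u_b$ on $\partial E\setminus\{p\}$. By (1.9), (1.10) and (1.11), we also have $W-u_b\le C|z|^\theta$ on $E$. So $W\le u_b$ by Lemma 1.2, and (1.4) gives
$$
\Omega-C_b\le u_b\le\Omega\quad\text{on }E\cap\{\|w-b\log z\|\ge1\}. \tag{1.13}
$$
In a non-tangential cone $w$ is bounded near $p$, so (1.13) applies there. Thus $u_b-\Omega$ is bounded in every cone.

Finally, if $b'\ne b$, then (1.13) shows that $u_{b'}/\Omega\to1$ along the curve $(t,b\log t)$. Comparing with (1.12), we get $u_{b'}\ne u_b$. All the quotients $u_b/\Omega$ have non-tangential limit $1$, so no two of the $u_b$ are proportional. $\square$

*Proof of Theorem 0.5.* By (0.4) and (1.4) we have $0\le c_*\le c^*<\infty$. The rays in (1.5) are non-tangential, so Lemma 1.4 gives $u\le c_*\Omega$. It remains to prove that $u\ge c^*\Omega$.

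By (0.1) and local boundedness, $u$ is bounded outside every neighbourhood of $p$. We can thus choose $B\ge0$ so that $v=u+B$ satisfies
$$
\liminf v\ge0\quad\text{at each point of }\partial E\setminus\{p\}. \tag{1.14}
$$
Call $M\ge0$ *good* if $v\ge-M\rho$ on $E$.

*Step 1: if $M\ge0$ and $v\ge-Mx$ on $E$, then $M$ is good.* For $b\in\mathbb C^{n-1}$ the function
$$
\rho_b=\rho+\|w-b\|^2=x-2\operatorname{Re}\langle w,b\rangle+\|b\|^2
$$
is pluriharmonic and positive on $E$. By assumption, $-M\rho_b-v\le2M\|b\|\,|z|^{1/2}$. So (1.14) and Lemma 1.2 give $v\ge-M\rho_b$ on $E$, for every $b$. At a given point we choose $b=w$, and obtain $v\ge-M\rho$.

*Step 2: good constants exist.* Let $\Delta^+=\{|\zeta|<1,\ \operatorname{Re}\zeta>0\}$. If $\omega$ is a positive harmonic function on $\Delta^+$ vanishing on the vertical diameter, then reflection and Hopf's lemma give
$$
\lim_{R\to\infty}R\,\omega(z/R)=d_\omega\,x,\qquad\text{with }d_\omega>0. \tag{1.15}
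$$
Let $\omega$ be the harmonic measure of the semicircle. We have $v\ge-C|z|$ on $E$, so (1.14) and (A) give $v\ge-CR\,\omega(z/R)$ on $E\cap D_R$. Now let $R\to\infty$ and apply Step 1.

*Step 3: the least good constant $M$ satisfies $M\le c^*$.* Suppose not, and take $c^*<c<M$. There is $0<\delta<1/4$ such that
$$
v\ge-c\rho\quad\text{at all points of $E$ where }\ |z|\ge1/\delta,\ \ |\arg z|\le\pi/3,\ \ \|w\|^2\le\delta|z|. \tag{1.16}
$$
Indeed, otherwise (1.4) would give a special restricted sequence along which $\liminf u/\Omega\ge c$.

Now let $\omega$ be a positive harmonic function on $\Delta^+$ with continuous boundary values in $[0,1]$, supported in the arc $\{e^{i\phi}:|\phi|<\pi/3\}$. By the maximum principle $\omega(\zeta)\le2\operatorname{Re}\zeta$, so $d_\omega\le2$. Put $\mu=\min\{\delta M,(M-c)/4\}$, and for large $R$ define on $E\cap D_R$
$$
Q=R\,\omega(z/R)-\frac{\|w\|^2}{\delta},\qquad\psi=-M\rho+\mu Q .
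$$
Since $\mu/\delta\le M$, the function $\psi$ is plurisubharmonic. We compare it with $v$ on the boundary of $E\cap D_R$.

We have $Q\le\rho/\delta$, and hence $\psi\le0$. By (1.14), this settles the boundary points lying in $\partial E$.

Consider a point of $E$ with $|z|=R$. If $Q\le0$ there, we use $v\ge-M\rho$. If $Q>0$, then $|\arg z|<\pi/3$ and $\|w\|^2<\delta R$. So (1.16) holds near this point, and $\rho\ge R/4$ at it. Therefore
$$
\psi\le-M\rho+\mu R\le-c\rho
$$
at the point. In both cases $\limsup(\psi-v)\le0$.

By (A), $v\ge\psi$ on $E\cap D_R$. Letting $R\to\infty$ and using (1.15), we get
$$
v\ge-(M-\mu d_\omega)\,x+(M-\mu/\delta)\|w\|^2\ge-(M-\mu d_\omega)\,x\quad\text{on }E.
$$
Here $0<M-\mu d_\omega<M$, and this constant is good by Step 1. This contradicts the choice of $M$.

We have shown that $u\ge-c^*\rho-B$ on $E$. By (1.4), $c^*\Omega-u$ is bounded above near $p$. Lemma 1.2 then gives $c^*\Omega\le u$ on $D$. $\square$

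The construction in Theorem 0.4.(ii) fails for $\gamma=1/2$, because the error in (1.10) is then as large as $\rho$. The curve $w=z^{1/2}\xi_0$, with $0<\|\xi_0\|<1$, meets $\mathbb H$ over a sector of opening less than $\pi$. It can still carry a singularity, but one of higher order. This shows that the exponent in (0.4) is sharp.

*Example 1.6: For all $D$, $p$ and $\lambda>1$ there is a nonzero $u\in\mathcal S(D,p)$, with $u=O(d_p^{-\lambda})$, that is bounded along every special restricted sequence. In particular, $u/\Omega$ has restricted $K$-limit $0$.*

Let $\phi_0=\pi/(2\lambda)$ and $\Sigma=\{|\arg z|<\phi_0\}$. Choose $\xi_0\in\mathbb C^{n-1}$ with $\|\xi_0\|^2=\cos\phi_0$, and put
$$
\xi=z^{-1/2}w,\qquad y=z(\xi-\xi_0),\qquad q(z)=x-|z|\cos\phi_0 .
$$
Then $\|\xi\|<1$ on $E'$, the set $\{q>0\}$ is $\Sigma$, and
$$
\rho=q(z)+|z|\bigl(\|\xi_0\|^2-\|\xi\|^2\bigr). \tag{1.17}
$$
Fix $A>1$ with $A(1-\cos\phi_0)\ge C_0+3$, so that $q(z+A)\ge q(z)+C_0+3$ for all $z$.

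At a point of $E'$ with $z+A\notin\Sigma$ we have $q(z)\le-3$. Since $\rho>0$, formula (1.17) forces $\|y\|\ge3/2$ there. Define on $E'$
$$
m=\begin{cases}\max\{\log\|y\|,\ -\operatorname{Re}(z+A)^\lambda\}-\log|z|&\text{if }z+A\in\Sigma,\\ \log\|y\|-\log|z|&\text{otherwise.}\end{cases}
$$
When $z+A\in\partial\Sigma$, the second entry of the maximum is zero and the first is positive. So $m$ is continuous and plurisubharmonic. It is bounded above, and it satisfies
$$
m\ge-C|z|^\lambda,\qquad m\ge\log\|\xi-\xi_0\| . \tag{1.18}
$$

Take $V$ and $V_R$ from Lemma 1.1. On $\partial D_{2R}$ we have $V_R\le V_{2R}$, so the same holds in $D_{2R}$ by (A). Let $u$ be the upper regularization of $\lim_jV_{2^j}$. It is maximal by (B), and $V\le V_{2^j}\le u\le0$ on $D_{2^j}$ for all large $j$. Hence $u\in\mathcal S(D,p)$.

The first inequality in (1.18) gives $u=O(d_p^{-\lambda})$. The second shows that $u$ is bounded along special restricted sequences, because $\xi\to0$ along them.

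To see that $u\not\equiv0$, consider the open set
$$
N=\bigl\{z-A\in\Sigma,\ \ \|y\|<\exp\bigl(-\operatorname{Re}(z+A)^\lambda\bigr)\bigr\}.
$$
On $N$ we have $q(z)>C_0+3$, $|z|>1$ and $\|y\|<1$. So (1.17) gives $\rho>C_0$, and $N\subset E$.

Let $H=\operatorname{Re}(z-A)^\lambda$. Since $\operatorname{Re}z^\lambda$ increases along horizontal lines in $\Sigma$, we have $m\le-H$ on $N$. The set $N$ is the union of the holomorphic graphs
$$
y=b\exp\bigl(-(z+A)^\lambda\bigr),\qquad\|b\|<1,
$$
over the sector $\Sigma+A$. On each graph $V_R+H$ is subharmonic. It has nonpositive upper limits on the sides of the sector, and on $\{|z|=2R\}$ it equals $V+H\le C$, with $C\ge0$ independent of $R$ and $b$.

By the maximum principle, $V_R\le C-H$ on $N\cap\{|z|<2R\}$. Since $N$ is open, it follows that $u\le C-H$ on $N$. Thus $u$ is unbounded.

## References

[AR] M. Abate, J. Raissy: *A Julia-Wolff-Carathéodory theorem for infinitesimal generators in the unit ball*. Trans. Amer. Math. Soc. **368** (2016), 5415–5431.

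[ABF] L. Arosio, F. Bracci, M. Fiacchi: *The pluricomplex Poisson kernel for convex finite type domains*. Preprint, 2025.

[BT1] E. Bedford, B.A. Taylor: *The Dirichlet problem for a complex Monge-Ampère equation*. Invent. Math. **37** (1976), 1–44.

[BT2] E. Bedford, B.A. Taylor: *A new capacity for plurisubharmonic functions*. Acta Math. **149** (1982), 1–40.

[BCD] F. Bracci, M.D. Contreras, S. Díaz-Madrigal: *Pluripotential theory, semigroups and boundary behavior of infinitesimal generators in strongly convex domains*. J. Eur. Math. Soc. **12** (2010), 23–53.

[BP] F. Bracci, G. Patrizio: *Monge-Ampère foliations with singularities at the boundary of strongly convex domains*. Math. Ann. **332** (2005), 499–522.

[BPT] F. Bracci, G. Patrizio, S. Trapani: *The pluricomplex Poisson kernel for strongly convex domains*. Trans. Amer. Math. Soc. **361** (2009), 979–1005.

[BST] F. Bracci, A. Saracco, S. Trapani: *The pluricomplex Poisson kernel for strongly pseudoconvex domains*. Adv. Math. **380** (2021), 107577.

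[CM] S.S. Chern, J.K. Moser: *Real hypersurfaces in complex manifolds*. Acta Math. **133** (1974), 219–271.

[Č] E.M. Čirka: *The Lindelöf and Fatou theorems in $\mathbb C^n$*. Math. USSR-Sb. **21** (1973), 619–641.

[D] J.-P. Demailly: *Mesures de Monge-Ampère et mesures pluriharmoniques*. Math. Z. **194** (1987), 519–564.

[HW] X. Huang, X. Wang: *Complex geodesics and complex Monge-Ampère equations with boundary singularities*. Math. Ann. **382** (2022), 1825–1864.

[K] M. Klimek: **Pluripotential theory.** Oxford University Press, New York, 1991.

[LR] P. Lelong, A. Rashkovskii: *Local indicators for plurisubharmonic functions*. J. Math. Pures Appl. **78** (1999), 233–247.

[L] L. Lempert: *La métrique de Kobayashi et la représentation des domaines sur la boule*. Bull. Soc. Math. France **109** (1981), 427–474.

[R] W. Rudin: **Function theory in the unit ball of $\mathbb C^n$.** Springer, Berlin, 1980.

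[Wa] J.B. Walsh: *Continuity of envelopes of plurisubharmonic functions*. J. Math. Mech. **18** (1968), 143–148.

[Wi] F. Wikström: *Jensen measures and boundary values of plurisubharmonic functions*. Ark. Mat. **39** (2001), 181–200.
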